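# Asymmetric standing waves in inhomogeneous Schrödinger equations: exact index and critical width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cubic Schrödinger equation with a self-defocusing core between two self-focusing media is considered. Marangell, Jones and Susanto proved instability of certain symmetric states of this model by bounding a Morse index from below, and left the asymmetric states open. Here an exact formula for the index is obtained. Asymmetric positive states are then shown to correspond to solutions of a purely defocusing boundary value problem. It follows that they are unique up to reflection and have index one. At each frequency they are orbitally stable below a critical core width and unstable above it, and this width is finite exactly above an explicit frequency. Stability of the whole asymmetric branch is proved for the parameters at which it had been observed numerically, and is shown to fail for a core 25% wider. Finally, all asymmetric sign-changing states below an explicit frequency are proved to be linearly unstable.

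## 1. Introduction

A symmetric layered medium can guide asymmetric nonlinear waves. Akhmediev [2] found such waves for a linear film in a Kerr cladding. Jones and Moloney [3] showed that instability in layered media can be read from a composite phase portrait, using the criterion of Jones [4]; see also Grillakis [5]. A proof of stability needs more, namely the exact Morse index and the sign of the Vakhitov–Kolokolov slope [6].

The guide with a defocusing core was proposed by Tran (see the account in [1]) and studied by Leon [7]. Marangell, Jones and Susanto [1] took nonlinearities of equal strength. They proved that symmetric positive states are unstable when the intensity at the interfaces exceeds a threshold, and they treated a class of symmetric excited states. They found numerically that the asymmetric positive states have index one and are all stable, and asked for a proof. They also conjectured where their criterion ceases to apply on the first excited branch, and left asymmetric higher modes as an open problem.

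The geometric method has since been applied to nonzero backgrounds [8] and point defects [9]. Symmetry breaking by a potential has been analysed near the bifurcation and at large frequency in [10]. Closest to our index formula are two papers on fronts in layered media. Knight, Derks, Doelman and Susanto [11] characterised zero eigenvalues through the length of the middle layer as a function of its energy. Knight and Derks [12] found the sign of the Evans function at zero, which gives the parity of the index.

We compute the index itself and then treat the asymmetric states globally, for any strength of the defocusing nonlinearity. The main result is Theorem 6. Its proof rests on an exact splitting of the norm of an asymmetric state into that of a free soliton and that of a defocusing problem obeying a maximum principle.

Section 2 introduces the model. Section 3 gives the index formula and the sharp form of the results of [1] on symmetric states. Asymmetric positive states are treated in Section 4 and asymmetric excited states in Section 5.

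## 2. Mathematical model

For $V,L,\eta>0$ we consider
$$
\begin{aligned}
i\Psi_t+\Psi_{xx}+|\Psi|^2\Psi&=V\Psi, && |x|>L,\\
i\Psi_t+\Psi_{xx}-\eta|\Psi|^2\Psi&=0, && |x|<L .
\end{aligned}
$$
This problem is well posed in $H^1(\mathbb R)$ and conserves the energy and the norm $N=\int|\Psi|^2$ [13]. In [1], $\eta=1$, and the computations have $V=1$, $L=2$. We write
$$
\mu=V-\omega,\quad \ell=2L,\quad m=\frac V{1+\eta},\quad \gamma=\eta(1+\eta),\quad \theta=1+2\eta,
$$
so that $\theta^2=1+4\gamma$.

A *state* is the profile of a standing wave $e^{-i\omega t}u(x)$ with $\mu>0$. It is a nonzero real $u\in H^2(\mathbb R)$ with
$$
u''=\mu u-u^3\quad(|x|>L),\qquad u''=-\omega u+\eta u^3\quad(|x|<L). \tag{1}
$$
The linearisation is $M=\begin{pmatrix}0&D_-\\-D_+&0\end{pmatrix}$, where $D_\pm=\partial_x^2-\mu+(2\pm1)u^2$ for $|x|>L$ and $D_\pm=\partial_x^2+\omega-(2\pm1)\eta u^2$ for $|x|<L$.

Let $P$ and $Q$ be the numbers of positive eigenvalues of $D_+$ and $D_-$. By Sturm theory, $Q$ is the number of zeros of $u$, and $P$ is the number of zeros of the solution of $D_+\phi=0$ that decays at $-\infty$.

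**Theorem 1** ([6]). *Consider a smooth branch of positive states with $P=1$ and $D_+$ invertible. The standing wave is orbitally stable in $H^1$ where $dN/d\omega<0$, and orbitally unstable where $dN/d\omega>0$.*

We also need a version of the criteria of [4, 5] that allows $D_+$ to have a kernel.

**Lemma 2.** *$M$ has a positive eigenvalue in each of the following cases.*

*(a) $P\ge Q+2$.*

*(b) $P\ge Q+1$, and there are $z\in H^2$ and $\alpha\ge0$ with $-D_+z=\alpha u$ and $\langle z,u\rangle>0$.*

On a smooth branch with $dN/d\omega>0$ one can take $z=\partial_\omega u$ in (b).

*Proof.* Put $\mathcal L_\pm=-D_\pm$. The form of $\mathcal L_+$ is negative on a $(Q+1)$-dimensional subspace of $u^\perp$. This is clear in case (a). In case (b), the map $f\mapsto f-z\langle f,u\rangle/\langle z,u\rangle$ takes values in $u^\perp$ and lowers the form by $\alpha\langle f,u\rangle^2/\langle z,u\rangle\geq 0$.

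On $u^\perp$, the operator $\mathcal L_-^{-1}$ is bounded and has $Q$ negative eigenvalues. The form $\mathcal L_++\lambda^2\mathcal L_-^{-1}$ on $u^\perp$ therefore has essential spectrum in $[\mu,\infty)$. On the positive subspace of $\mathcal L_-$ it is at least $2\lambda-\|\mathcal L_+-\mathcal L_-\|$.

Its $(Q+1)$-th min–max value is thus negative at $\lambda=0$ and positive for large $\lambda$. So $\mathcal L_+r+\lambda^2\mathcal L_-^{-1}r\in\mathbb Ru$ for some $\lambda>0$ and $0\ne r\perp u$. Then $(r,\mathcal L_+r/\lambda)$ is an eigenvector of $M$. ∎

Outside the core, $u$ lies on the homoclinic curve $u'^2=\mu u^2-u^4/2$. Inside,
$$
u'^2=C-\omega u^2+\tfrac\eta2u^4 . \tag{2}
$$
Let $a,b$ be the values of $u^2$, and $w_1,w_2$ those of $u'/u$, at $x=-L$ and $x=L$. Matching gives
$$
w_1^2=\mu-\tfrac a2,\quad w_2^2=\mu-\tfrac b2,\quad C=\tfrac{1+\eta}2a(2m-a)=\tfrac{1+\eta}2b(2m-b). \tag{3}
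$$
Up to reflection, a state is therefore of one of three kinds.

- *Symmetric:* $a=b$ and $w_2=-w_1$. Then $u$ is even or odd.
- *Balanced:* $a=b$ and $w_2=w_1\neq0$. The core then consists of $Q\ge1$ half-periods of a periodic orbit.
- *Unbalanced:* $a<m<b$ and $a+b=2m$. Then $C=(1+\eta)ab/2$.

We call an edge $x=\pm L$ *low* if $u^2<m$ there and *high* if $u^2>m$. It is *rising*, *flat* or *falling* according as the derivative of $|u|$ out of the core is positive, zero or negative. Put
$$
e_1=(1+\eta)a(a-m)w_1,\qquad e_2=(1+\eta)b(m-b)w_2 .
$$
Then $e_i>0$ exactly at low rising and at high falling edges. Let $Z$ be the number of zeros of $u'$.

**Fact 1.** *If $u$ changes sign or is unbalanced, then $Z=Q+1$.*

In both cases the core lies on an inner orbit that crosses $u=0$. For an unbalanced state this follows from $a^2<2C/\eta$, since $2C/\eta$ is the product of the roots of (2) as a polynomial in $u^2$. Every critical point of $u$ is then a strict local maximum of $|u|$, so each nodal interval contains exactly one.

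**Fact 2.** *On an inner orbit that crosses $u=0$, the shortest travel time from $u=0$ to an edge value $u^2=\rho$ is*
$$
\tau(\rho)=\int_0^1\Big[V-\omega\xi^2-\tfrac\rho2(1+\eta-\eta\xi^4)\Big]^{-1/2}d\xi ,
$$
*so $\tau'>0$ and $\tau''>0$. The orbit is periodic when $\omega>0$ and $0<C<\omega^2/2\eta$. If $\bar\rho<\omega/\eta$ is the maximum of $u^2$ on it, the half-period is*
$$
h=2\int_0^{\pi/2}\Big[\omega-\tfrac\eta2\bar\rho(1+\sin^2\vartheta)\Big]^{-1/2}d\vartheta ,
$$
*so $\partial_Ch>0$ and $h>\pi/\sqrt\omega$.*

These follow from (2) and (3) by the substitutions $u=\sqrt\rho\,\xi$ and $u=\sqrt{\bar\rho}\sin\vartheta$.

## 3. The index of a composite orbit

If $e_1e_2\ne0$, the inner orbit meets the homoclinic curve transversally at both switching points. These points then move smoothly with $C$ at fixed $\omega$. Let $T(C)$ be the resulting core length. We write $[S]=1$ if the statement $S$ holds and $[S]=0$ otherwise.

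**Theorem 3.** *Let $u$ be a state that is not constant in the core.*

*(a) If $e_1e_2\neq0$, then*
$$P=Z-1+[e_1>0]+[e_2>0]+[T'<0],$$
*and $D_+$ is invertible if and only if $T'\ne0$.*

*(b) If exactly one $e_i$ vanishes, then $P=Z+[e_1>0]+[e_2>0]$ and $D_+$ is invertible.*

*(c) If $e_1=e_2=0$, then $P=Z$ and $D_+$ has a kernel.*

In (a), the invertibility criterion is that of [11], and the parity of $P$ agrees with [12].

*Proof.* Let $D_+\phi=0$, with $\phi=u'$ for $x\le-L$. The Wronskian $W=u'\phi'-u''\phi$ is constant in each layer and equals $-e_1$ in the core. The function $\phi$ is an eigenfunction exactly when $W=0$ for $x>L$.

Where $W\neq0$, the ratio $R=\phi/(Wu')$ satisfies $R'=u'^{-2}$. So on an interval $(x_0,x_1]$ within one layer, the number of zeros of $\phi$ is that of $u'$ plus $[R(x_0)<0]-[R(x_1)<0]$. Moreover $R(-L^+)=-1/e_1$ and $R(+\infty)=+\infty$.

(a) As $C$ varies, the left switching point slides along the homoclinic curve, so $\partial_Cu=-\phi/2e_1$ in the core. The value of $u$ at the right switching point has derivative $u'(L)/2e_2$. Hence
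$$-\frac{\phi(L)}{2e_1}+u'(L)T'=\frac{u'(L)}{2e_2}.$$
With $X=1/e_2$ and $Y=-2T'$, this gives $R(L^-)=X+Y$, and $W=e_1e_2Y$ for $x>L$. If $Y\ne0$, then $R(L^+)=-X(X+Y)/Y$. Whether or not $Y=0$, we obtain
$$
P=Z+[e_1>0]-[X+Y<0]+[XY(X+Y)>0].
$$
Checking signs shows that the last two terms add up to $[X>0]+[Y>0]-1$.

(b) By reflection assume $e_2=0$. Since $b=m$ would force $a=m$, we have $u'(L)=0$. Then $\phi(L)\neq0$, so $W\ne0$ for $x>L$, and $R(L^\mp)=\pm\infty$. Thus $\phi$ has $Z-1+[e_1>0]$ zeros to the left of $L$ and one to the right.

(c) Here $W\equiv0$, so $\phi$ is a nonzero multiple of $u'$ in each layer. ∎

### 3.1 Positive symmetric solutions

The main theorem of [1] rests on the bound $P\ge2$ for $u(L)^2>V/2$ and $\eta=1$. It has the following sharp form.

**Corollary 4.** *An even positive state has $P=2$ if $u(L)^2>m$, and $P\le1$ otherwise.*

*Proof.* If $\eta u(0)^2<\omega$, the edges are falling, $Z=1$ and $T=h-2\tau(a)$. For $a>m$, $a$ decreases with $C$, so $T'>0$ and $P=2$. For $a\le m$, Theorem 3 gives $P\le1$.

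If $\eta u(0)^2>\omega$, the edges are rising and $Z=3$. In the core, $w=u'/u$ satisfies $w'=\eta u^2/2-C/u^2>0$. By (3) this gives $a>2V/\theta>m$. Also
$$T=2\int_0^{w_2}\big[(w^2+\omega)^2-2\eta C\big]^{-1/2}dw ,$$
and $w_2$ increases with $C$. So $T'>0$ and $P=2$.

If $\eta u(0)^2=\omega$, the core is constant and $a=2V/\theta>m$. Then $\phi$ vanishes at $-L$, is a hyperbolic sine in the core, and has one zero in $x>L$ as in case (b). ∎

### 3.2 Symmetric excited states

For a sign-changing state without flat edges, $T$ is $(Q-1)h$ plus a contribution from each edge. This is $\tau$ for a rising edge and $h-\tau$ for a falling one; $h$ occurs only if the inner orbit is periodic. The contribution has positive $C$-derivative when $e_i>0$. Theorem 3 and Fact 1 give the following.

**Corollary 5.** *A symmetric sign-changing state has $P=Q+2$ if its edges are low and rising, or high and falling. Otherwise $P-Q\in\{0,1\}$.*

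**Remark 1.** The criterion of [4] therefore stops applying exactly where $e_1=e_2$ ceases to be positive, which requires $a=m$ or $w_1=0$. By (3), these are the only symmetric states at which unbalanced or balanced states, respectively, can accumulate.

For $Q=1$, asymmetric states do bifurcate at such ends of an arc with low rising edges. Indeed, the equation $\tau(m-\delta)+\tau(m+\delta)=\ell$, and the equation $h=\ell$ with $a=2(\mu-w_1^2)$, have nonzero $\omega$-derivatives there. They can be solved for $\omega$ in terms of $\delta$ and $w_1$. This is the picture conjectured in [1, Remark 2].

## 4. Asymmetric positive states

Let $\omega_\infty$ be the negative root, shown below to be unique, of
$$
\frac1{\sqrt{-\omega}}=\frac{\eta}{\sqrt{V-\omega}}+\frac{1+\eta}{\sqrt{V-m-\omega}} . \tag{4}
$$

**Theorem 6.** *Let $V,L,\eta>0$.*

*(a) There is $\omega_*(L)\in(m\sqrt\gamma,\,V-m/2)$ such that asymmetric positive states exist exactly for $\omega<\omega_*(L)$. The state is unique up to reflection and depends smoothly on $\omega$. It has $P=1$, and $D_+$ is invertible.*

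*(b) If $\omega\le\omega_\infty$, this state is orbitally stable for every $L$. On $(\omega_\infty,V)$ there is a smooth finite function $L_c(\omega)>\eta/\sqrt\mu$ with the following property. The state is orbitally stable if $L<L_c(\omega)$. If $L>L_c(\omega)$, it is orbitally unstable and $M$ has a positive eigenvalue.*

*(c) Let $\eta=1$. If $L\sqrt V\le2$, every asymmetric positive state is orbitally stable. If $L\sqrt V\ge5/2$, they are unstable on a nonempty open set of frequencies.*

The theorem will be proved by reducing (1) to
$$
q''=-\omega q+2\gamma q^3\ \text{ on }(0,\ell),\qquad q(0)=0,\qquad 2q'(\ell)=m-\theta q(\ell)^2 . \tag{5}
$$
Put $d=q(\ell)$ and $c=q'(0)^2$. The first integral and its value at $\ell$ give
$$
q'^2=c-\omega q^2+\gamma q^4,\qquad 4c=(m+d^2)^2-4\mu d^2 . \tag{6}
$$

### 4.1 The auxiliary problem

**Lemma 7.** *For all $\omega\in\mathbb R$ and $\ell>0$, problem (5) has exactly one solution that is positive on $(0,\ell]$. It is smooth in $(\omega,\ell)$, and*
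$$
d_\omega>0,\qquad d_\ell>0,\qquad \partial_\ell\int_0^\ell q^2=c_\omega,\qquad c_{\omega\omega}>0 .
$$

*Proof. Existence and uniqueness.* On $\{q\in H^1:q(0)=0\}$, the coercive functional
$$
J=\int_0^\ell(q'^2-\omega q^2+\gamma q^4)-mq(\ell)+\tfrac\theta3|q(\ell)|^3
$$
has a nonnegative minimiser. It solves (5), and it is positive on $(0,\ell]$ because $m>0$.

Uniqueness follows by the usual argument for sublinear problems. Suppose $q_1,q_2$ are positive solutions with $q_1'(0)>q_2'(0)$. The identity $(q_1'q_2-q_1q_2')'=2\gamma q_1q_2(q_1^2-q_2^2)$ shows that $q_1>q_2$ and $q_1'/q_1>q_2'/q_2$ on $(0,\ell]$. This contradicts the condition at $\ell$.

*Linearisation.* The linearised operator is $H=-\partial_s^2-\omega+6\gamma q^2$, with $f(0)=0$ and $f'(\ell)+\theta df(\ell)=0$. For $f=qg$ its form is
$$
\mathcal E[f]=\int_0^\ell(q^2g'^2+4\gamma q^4g^2)+\beta d^2g(\ell)^2,\qquad \beta=\frac{m+\theta d^2}{2d}. \tag{7}
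$$
This is positive definite, so $q$ is smooth in $(\omega,\ell)$. The minimum of $J$ has $\omega$-derivative $-\int q^2$ and $\ell$-derivative $-c$. Equality of mixed derivatives gives $\partial_\ell\int q^2=c_\omega$.

We use the following maximum principle. Suppose $g\not\equiv0$ is smooth on $[0,\ell]$ and
$$
\mathcal Ag:=-q^{-2}(q^2g')'+4\gamma q^2g\ge0,\qquad g'(\ell)+\beta g(\ell)\ge0 .
$$
Then $g>0$ on $[0,\ell]$. Indeed, testing with $q^2\min(g,0)$ gives $g\ge0$. At a zero of $g$ we would have $q^2g'=0$, and Gronwall's inequality would give $g\equiv0$.

*First derivatives.* The function $g=q_\omega/q$ satisfies $\mathcal Ag=1$ and $g'(\ell)=-\beta g(\ell)$. So $g>0$, and $d_\omega>0$.

Let $\psi$ solve
$$H\psi=0,\qquad \psi(0)=0,\qquad \psi'(\ell)+\theta d\psi(\ell)=1. \tag{8}$$
The maximum principle for $\psi/q$ gives $\psi'(0)>0$. Differentiating (5) gives $q_\ell=-(q''+\theta dq')(\ell)\,\psi$. Since the Wronskian of $q'$ and $\psi$ is constant,
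$$d_\ell=q'(\ell)+q_\ell(\ell)=(q'\psi'-q''\psi)(\ell)=q'(0)\psi'(0)>0 .$$

*Convexity.* We first show that $g=q_\omega/q$ is largest at $s=0$, where $g(0)=c_\omega/2c$. The maximum is not at $\ell$, since $g'(\ell)<0$. Dividing the first integral by $q^2$ and differentiating in $\omega$ gives
$$
2\frac{q'}q\,g'=\frac{2c\,(g(0)-g)}{q^2}-1+2\gamma q^2g .
$$
At an interior maximum $g'=0$, and $\mathcal Ag=1$ gives $4\gamma q^2g\le1$. The displayed identity then yields $g<g(0)$, a contradiction. Hence $0<g\le g(0)$.

Now put $k=g_\omega+2g(0)^2$. Differentiating the equation and the boundary condition for $g$ in $\omega$ gives
$$
\mathcal Ak=2g'^2+8\gamma q^2\big(g(0)^2-g^2\big)\ge0,
$$
$$
k'(\ell)+\beta k(\ell)=\frac{m-\theta d^2}{2d}\,g(\ell)^2+2\beta g(0)^2>0 .
$$
Therefore $0<k(0)=c_{\omega\omega}/2c$. ∎

### 4.2 Reduction of asymmetric states

**Lemma 8.** *An asymmetric positive state exists if and only if $d^2<4\mu-2m$. It is then unique up to reflection, and*
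$$
w_{1,2}=\tfrac12\Big(\sqrt{4\mu-2m-d^2}\pm d\Big), \tag{9}
$$
$$
N=4\sqrt\mu+N_0,\qquad N_0=2(1+\eta)\int_0^\ell q^2 . \tag{10}
$$

Here $4\sqrt\mu$ is the norm of the free soliton. The proof uses Euler's addition theorem for elliptic integrals, written as a planar flow.

*Proof.* An asymmetric positive state is unbalanced. Given $0<a<b$ with $a+b=2m$, and $w_1,w_2$ as in (3), consider
$$
y'=w_1y-q(1+\eta-\eta y^2),\qquad q'=-w_1q+y\big(\tfrac b2-\eta q^2\big). \tag{11}
$$
This is the Hamiltonian system $y'=\Phi_q$, $q'=-\Phi_y$ for
$$
\Phi=w_1yq-\tfrac{1+\eta}2q^2-\tfrac b4y^2+\tfrac\eta2q^2y^2+\tfrac a4 .
$$
The function $\Phi$ is quadratic in each variable. On $\Phi=0$, the squares $y'^2$ and $q'^2$ therefore equal the two discriminants:
$$
y'^2=\tfrac{1+\eta}2a-\omega y^2+\tfrac{\eta b}2y^4,\qquad q'^2=\tfrac{ab}4-\omega q^2+\gamma q^4 .
$$
Differentiating (11) on $\Phi=0$ shows likewise that $\sqrt b\,y$ solves the inner equation in (1), and $q$ solves the equation in (5). At $y=1$, the relation $\Phi=0$ reads $(w_1-q)^2=w_2^2$, and there
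$$
y'=w_1-q,\qquad 2q'=m-\theta q^2 . \tag{12}
$$

Suppose $u$ is an asymmetric positive state. Start (11) at $(y,q)=(\sqrt{a/b},0)$, where $\Phi=0$. Then $\sqrt b\,y(s)=u(s-L)>0$. The second equation keeps $q$ positive and bounded on $(0,\ell]$. Since $y(\ell)=1$, (12) shows that $q$ solves (5) and that $d=w_1-w_2$.

By (3), $w_1^2+w_2^2=2\mu-m$ and $2d(w_1+w_2)=b-a>0$. This gives the stated inequality and (9), and hence uniqueness.

Conversely, suppose $d^2<4\mu-2m$. Define $w_1,w_2$ by (9), and put $a=2(\mu-w_1^2)$ and $b=2(\mu-w_2^2)$. Then $a+b=2m$ and $ab=4c>0$ by (6), so $0<a<b$.

Solve (11) backwards from $(y,q)(\ell)=(1,d)$, where $\Phi=0$. By (12), the second component is the solution of (5). Since $q\geq0$, the first equation keeps $y$ positive and bounded down to $s=0$. There $\Phi=0$ gives $by^2=a$, and $y'=w_1y$. So $\sqrt b\,y$ matches homoclinic tails at both ends and defines a state.

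Finally, (11) gives $2(qy)'=by^2-2(1+\eta)q^2$, so the core contributes $N_0+2d$ to the norm. Outside the core $(u'/u)'=-u^2/2$, so the tails contribute $4\sqrt\mu-2d$. ∎

### 4.3 The critical width

By (10), along the asymmetric branch
$$
\frac{dN}{d\omega}=\frac2{\sqrt\mu}(K-1),\qquad K=2(1+\eta)\sqrt\mu\,I, \tag{13}
$$
where, since $Hq_\omega=q$,
$$
I=\int_0^\ell qq_\omega=\max_f\Big(2\int qf-\mathcal E[f]\Big)=\max_{f\neq0}\frac{(\int qf)^2}{\mathcal E[f]} . \tag{14}
$$
Note that $K$ is defined for all $\omega<V$ and $\ell>0$.

**Lemma 9.** *We have $\partial_\ell K>0$ and $I<\ell/4\gamma$. The limit of $K$ as $\ell\to\infty$ exceeds $1$ exactly when $\omega>\omega_\infty$.*

*Proof.* Lemma 7 gives $2\partial_\ell I=c_{\omega\omega}>0$. The upper bound follows from (7), (14) and $2qf-4\gamma q^2f^2\le1/4\gamma$. Considering the maximum of $q$ also gives
$$q^2\le\max(\omega/2\gamma,\ m/\theta). \tag{15}$$

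**Case 1: $\omega>0$.** Testing $J$ with a small fixed multiple of $\sin(\pi s/\ell)$ gives $\min J\le-\delta\ell$ for some $\delta>0$ and all large $\ell$. So $\int q^2$ grows linearly in $\ell$, while $\mathcal E[q]=O(\ell)$. Taking $f=q$ in (14) shows that $I\to\infty$.

**Case 2: $\omega=0$.** Here $q(s)=\lambda Y(\lambda s)$, where $Y''=2\gamma Y^3$, $Y(0)=0$ and $Y'(0)=1$. The function $Y$ blows up at some $S<\infty$, so $\lambda<S/\ell\to0$. Since $d$ increases with $\ell$, we have $\lambda\ell\to S$. Take $f=\chi(\lambda s)$ with a fixed nonzero $\chi\geq 0$ in $C_c^\infty(0,S)$. Then $I\ge\mathrm{const}/\lambda\to\infty$.

**Case 3: $\omega<0$.** Now $\sqrt c\,\ell\le d<\sqrt m$, so $c\to0$. By (6), $d\to d_\infty=\sqrt\mu-\sqrt{\mu-m}$. Hence
$$
N_0\to2(1+\eta)\int_0^{d_\infty}\frac{q\,dq}{\sqrt{\gamma q^2-\omega}}
=\frac2\eta\Big((1+\eta)\sqrt{\mu-m}-\eta\sqrt\mu-\sqrt{-\omega}\Big).
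$$
We have $\mathcal E[f]\ge\min(1,-\omega)\|f\|_{H^1}^2$. Differentiating (5) twice therefore bounds $q_\omega$ and $q_{\omega\omega}$ in $H^1$, uniformly for $\ell\ge1$ and locally uniformly in $\omega$. So the limit may be differentiated in $\omega$. With $\zeta=V/\mu\in(0,1)$,
$$
2\eta\lim_{\ell\to\infty}K=\eta+(1-\zeta)^{-1/2}-(1+\eta)\Big(1-\frac \zeta{1+\eta}\Big)^{-1/2}.
$$
The right side increases strictly from $0$ to $\infty$, and it equals $2\eta$ exactly when (4) holds. ∎

*Proof of Theorem 6.* (a) The existence condition in Lemma 8 is $d^2+4\omega<4V-2m$. Since $d_\omega>0$, it holds on a half-line $\omega<\omega_*$, with $\omega_*<V-m/2$.

At $\omega_*$ we have $c=m^2/4$. If $\omega_*\le m\sqrt\gamma$, then $d^2\ge2m(\theta-2\sqrt\gamma)>m/\theta$, so $q'(\ell)<0$. Then $q$ has an interior maximum. By (6) this requires $\omega_*>2\sqrt{\gamma c}=m\sqrt\gamma$, a contradiction.

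For the index, $Z=1$ by Fact 1. By (9), $w_1>0$, so $e_1<0$, and $e_2$ has the sign of $-w_2$. Since $C=2(1+\eta)c$, equations (6) and (9) give
$$
\partial_\ell C=-4(1+\eta)\,w_1w_2\,d\,d_\ell .
$$
If $w_2\ne0$, then $T'$ has the sign of $-w_2$, and Theorem 3(a) gives $P=[w_2<0]+[w_2>0]=1$. If $w_2=0$, Theorem 3(b) gives $P=1$. In both cases $D_+$ is invertible.

(b) By Lemma 9, $K<L\sqrt\mu/\eta$ and $\partial_LK>0$. For $\omega\le\omega_\infty$, $K$ stays below $1$. For $\omega>\omega_\infty$ it crosses $1$ transversally at a single point $L_c(\omega)$. Now apply (13), Theorem 1 and Lemma 2(b).

(c) By scaling we may take $V=1$. The Appendix shows that $K<1$ for $\ell=4$ and all $\omega<3/4$. It also shows that $K>1$ for $\ell=5$ and some $\omega<1/\sqrt2$. Since $1/\sqrt2<\omega_*<3/4$ and $K$ increases with $\ell$, the claim follows. ∎

**Remark 2.** At every frequency in $(\omega_\infty,m\sqrt\gamma\,]$, the asymmetric state exists for all $L$ and loses stability exactly once as the core widens. The stability of the whole branch reported in [1] is therefore correct for $V=1$, $L=2$, but it does not hold for all widths.

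## 5. Asymmetric excited states

**Theorem 10.** *Let $u$ be an asymmetric state with $Q\ge1$. Then $M$ has a positive eigenvalue in each of the following cases.*

*(a) $u$ is balanced, $a\ne m$, and $L\sqrt\mu\ge3\eta/2$.*

*(b) $u$ is unbalanced with a rising low edge, and either $Q=1$, or the high edge is not rising, or $\eta\le1$.*

*(c) The frequency satisfies*
$$
\frac\omega V\le\min\Big\{\frac{2\eta}{1+2\eta},\ \frac{\pi^2Q^2}{\pi^2Q^2+9\eta^2}\Big\}.
$$

For $\eta=1$, part (c) covers all asymmetric sign-changing states with $\omega\le V/2$, and all those with $Q\ge2$ and $\omega\le2V/3$.

For the proof, let $v$ be a positive half-wave of the inner equation, of length $h$, and put $N_h=\int_0^hv^2$. A dot denotes $\partial_\omega$ at fixed length. As in Lemma 7, equality of mixed derivatives of the action gives $\partial_hN_h=\dot C$.

**Lemma 11.** $\dot N_h>2h/3\eta$.

*Proof.* The Dirichlet operator $-\partial^2-\omega+3\eta v^2$ is positive, and its form at $v$ is $2\eta\int v^4$. As in (14), $\dot N_h\ge(\int v^2)^2/(\eta\int v^4)$.

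Write $v=\sqrt{\bar\rho}\sin\vartheta$, and let $\langle\cdot\rangle$ be the average in $x$. By Fact 2, this is an average over $\vartheta\in[0,\pi/2]$ with a strictly increasing weight. Since $3p^2\ge3p-\frac34$ for all real $p$,
$$
3\langle\sin^2\vartheta\rangle^2-2\langle\sin^4\vartheta\rangle\ge-\big\langle\tfrac12\cos2\vartheta+\tfrac14\cos4\vartheta\big\rangle>0 .
$$
The last step is an integration by parts, as $4\sin2\vartheta+\sin4\vartheta$ is positive on $(0,\pi/2)$ and vanishes at both ends. ∎

*Proof of Theorem 10.* (a) Here $e_2=-e_1\ne0$ and $T=Qh$. So $P=Q+1$, and the state lies on a smooth balanced branch. Its two tails make up one soliton, so $N=4\sqrt\mu+QN_h$. By Lemma 11,
$$dN/d\omega>2\ell/3\eta-2/\sqrt\mu\ge0,$$
and Lemma 2(b) applies.

(b) If the high edge is flat or falling, then $P=Q+2$ by Theorem 3. If it is rising, then
$$P=Q+1+[T'<0],\qquad T=(Q-1)h+\tau(m-\delta)+\tau(m+\delta),$$
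where $\delta=b-m$ decreases with $C$. For $Q=1$, strict convexity of $\tau$ gives $T'<0$. Lemma 2(a) settles every case with $P=Q+2$.

It remains to treat two rising edges with $Q\ge2$, $T'\ge0$ and $\eta\le1$. Consider the positive state with the same $\omega,a,b$ and two falling edges. Its core length is $\ell_0=h-\tau(a)-\tau(b)$. The two states together make up two solitons and $Q$ half-waves. By (10),
$$
T=Qh-\ell_0,\qquad N=4\sqrt\mu+QN_h-N_0(\omega,\ell_0).
$$

Put $\Delta=Q\dot N_h-\dot N_0-2/\sqrt\mu$. Lemma 9 gives $\dot N_0<\ell_0/\eta$. We also have $\mu>m/2\ge V/4$, and $\eta m<\omega$ gives $\tau(m)>\sqrt{2/V}$. By Lemma 11 and convexity of $\tau$,
$$
\eta\Delta>\frac h3+2\tau(m)-\frac{2\eta}{\sqrt\mu}>\frac1{\sqrt V}\Big(\frac{2\pi}{3\sqrt3}+2\sqrt2-4\Big)>0 .
$$

Let $\alpha_h=Q\partial_Ch$ and $\alpha_0=\partial_C\ell_0$. The proof of Theorem 6(a) gives $\alpha_0>0$, and $T'\ge0$ means $\alpha_h\ge\alpha_0$. Let $\lambda_h$ and $\lambda_0$ be the values of $\dot C$ at fixed $h$ and at fixed $\ell_0$. A variation $(\delta\omega,\delta C)$ changes $Qh$ and $\ell_0$ by $\xi_i=\alpha_i(\delta C-\lambda_i\delta\omega)$, for $i=h,0$. Hence
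$$
\delta T=\xi_h-\xi_0,\qquad \delta N=\Delta\,\delta\omega+\lambda_h\xi_h-\lambda_0\xi_0 .
$$

If $\alpha_h>\alpha_0$ or $\lambda_h=\lambda_0$, take $\delta\omega=1$ and choose $\delta C$ so that $\xi_h=\xi_0=\xi$. Then $\delta N=\Delta+\xi^2(\alpha_0^{-1}-\alpha_h^{-1})>0$. Otherwise take $\delta\omega=0$ and $\delta C=\lambda_h-\lambda_0$. Then $\delta N=\alpha_0(\lambda_h-\lambda_0)^2>0$.

In both cases $\delta T=0$, so the corresponding variation $z$ of $u$ lies in $H^2$. It satisfies $-D_+z=\delta\omega\,u$ and $2\langle z,u\rangle=\delta N>0$, so Lemma 2(b) applies.

(c) Suppose the inner orbit is periodic and $b\ge m$. Then $m\le b<\omega/\eta$. By (3) and $\omega\le2\eta V/\theta$,
$$
C>\frac\omega\eta\Big(V-\frac{(1+\eta)\omega}{2\eta}\Big)\ge\frac{\omega^2}{2\eta},
$$
which contradicts periodicity.

So an unbalanced state is monotone in the core. It has $Q=1$ and rising edges, and (b) applies. A balanced state has $a<m$ and $\ell\sqrt\mu>Q\pi\sqrt{\mu/\omega}\ge3\eta$, so (a) applies. ∎

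**Remark 3.** Let $\eta=1$. An unbalanced sign-changing state with a falling low edge has $\bar\rho>V/2$ and $2V/3<\omega<3V/4$. By Fact 2 it has $\ell>h>\pi\sqrt{2/V}$. So for $L\sqrt V\le2$, which includes the parameters of [1], every unbalanced sign-changing state is unstable.

## 6. Summary

We have replaced the lower bounds on $P$ in [1] by an exact formula. Asymmetric positive states have been classified for all $V,L,\eta>0$, and their stability has been decided everywhere off the curve $L=L_c(\omega)$.

For asymmetric excited states the answer is complete below an explicit frequency and partial above it. For $\eta=1$, the undecided ones are the unbalanced states with a falling low edge, and the balanced states with $a=m$ or $L\sqrt\mu<3/2$. In the last class, [1] reports both numerically stable states and complex eigenvalues, which a count of real eigenvalues cannot detect.

## Appendix. Estimates for $\eta=V=1$

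Here $m=\frac12$, $\gamma=2$, $\theta=3$ and $K=4\sqrt\mu\,I$. All decimals are bounds on explicit elementary expressions.

**Stability for $\ell=4$.** If $G(0)=0$, then
$$\int q^2g=\int(q^2-G')g-\int Gg'+G(4)g(4).$$
Completing squares in (7) and (14) gives
$$
I\le\int_0^4\Big(\frac{G^2}{q^2}+\frac{(q^2-G')^2}{8q^4}\Big)+\frac{4G(4)^2}{d(1+6d^2)} . \tag{16}
$$

*The range $\omega\le0$.* Take $G=\int_0^sq^2$. Since $q$ is convex, $G\le sq^2/3$ and $q\le sd/4$. From $c>0$, (6) and (15) we get $d<\sqrt\mu-\sqrt{\mu-1/2}$, so $d\le\sqrt\mu\,d<0.293$. Hence
$$
K\le4\sqrt\mu\,d\,\Big(\frac{64d}{45}+\frac{64d^2}{9(1+6d^2)}\Big)<0.97 .
$$

*The range $0<\omega<3/4$.* Take $G=\lambda q^3$. Integrating $(qq')'=2q'^2+2q^4-c$ gives
$$\int\big(q^4+\tfrac98q'^2\big)\le\tfrac9{16}\big(4c+dq'(4)\big).$$
Optimising (16) over $\lambda$ then yields $I\le\frac12-\frac1{4B}$, where
$$
B=\frac{4c}{d^2}+E(d),\qquad E(d)=\frac1{4d}-\frac{3d}2+\frac{64d^3}{9(1+6d^2)} .
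$$
The last term of $E$ has derivative at most $4/3$, so $E$ is decreasing. It suffices to show that
$$B<\Xi(\omega):=\big(2-(1-\omega)^{-1/2}\big)^{-1},$$
and we note that $\Xi$ is convex.

We need lower bounds for $d$. For each pair $(\omega_j,d_j)$ in the table, define $c$ by (6). The increasing solution with $q(0)=0$ and $q'(0)^2=c$ reaches $d_j$, and meets the boundary condition in (5), at the length
$$\int_0^1\big(c/d_j^2-\omega_j\xi^2+2d_j^2\xi^4\big)^{-1/2}d\xi .$$
The table gives lower bounds $r_1$ and $r_2$ for the bracket on $[0,\frac12]$ and $[\frac12,1]$.

| $j$ | $\omega_j$ | $d_j$ | $r_1$ | $r_2$ | upper bound for $E(d_j)$ |
|---|---|---|---|---|---|
| 0 | 0 | 0.28 | 0.066 | 0.066 | 0.580 |
| 1 | 0.2 | 0.31 | 0.072 | 0.072 | 0.476 |
| 2 | 0.3 | 0.33 | 0.089 | 0.047 | 0.418 |
| 3 | 0.4 | 0.34 | 0.133 | 0.046 | 0.391 |

In each row $\frac12(r_1^{-1/2}+r_2^{-1/2})<4$. Since $d$ increases with $\ell$ and $\omega$, we get $d>d_j$ for $\omega\ge\omega_j$.

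At some point $q'=d/4$, so (6) gives $c\le d^2/16+\omega^2/8$. Thus, for $\omega\ge\omega_j$,
$$B\le B_j(\omega):=\tfrac14+\frac{\omega^2}{2d_j^2}+E(d_j).$$

- On $[0,0.2]$, $B_0$ is convex, $B_0(0)<1$ and $B_0(0.2)<1.1$. So $B_0<1+\omega/2\le\Xi$.
- On $[0.2,0.3]$, $B_1'>2>\Xi'$ and $B_1(0.3)<1.2<\Xi(0.3)$.
- On $[0.3,0.4]$, $B_2'>2.7>\Xi'$ and $B_2(0.4)<1.405<\Xi(0.4)$.
- On $[0.4,0.75)$, (6) gives $B=4\omega-3+\frac1{4d^2}+d^2+E(d)$. This decreases in $d$ on the range (15), so $B<4\omega-0.33$. The tangent to $\Xi$ at $\omega=\frac12$ gives $\Xi>4\omega-0.31$.

Hence $K<1$ for all $\omega<3/4$.

**Instability for $\ell=5$.** The function $q=\frac12\sqrt\omega\tanh(s\sqrt{\omega/2})$ solves (5) provided
$$\omega\big(\sqrt2(1-t^2)+\tfrac32t^2\big)=1,\qquad t=\tanh\big(5\sqrt{\omega/2}\big).$$
By the intermediate value theorem, this holds for some $\omega\in(2/3,\,0.668)$. For this $\omega$,
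$$
0.4057<d<0.4062,\qquad 0<q'(5)<0.003,\qquad \int q^2>\tfrac16(5-\sqrt3)>0.544 .
$$
Since $H(q+sq')=2\omega q$, we have, with $\psi$ as in (8),
$$
2\omega q_\omega=q+sq'-\nu\psi,\qquad \nu=\tfrac12+5d\big(\tfrac34-\omega-\tfrac12d^2\big)\in(0.498,\,0.503).
$$
The potential of $H$ is at most $2\omega$, so
$$\psi'(5)/\psi(5)\le\sqrt{2\omega}\coth\big(5\sqrt{2\omega}\big)<1.157.$$
By (8), $\psi(5)>0.42$, and hence $q_\omega(5)<0.16$. Green's identity gives $\int q\psi=q_\omega(5)$. Therefore
$$
2\omega I=\tfrac12\int q^2+\tfrac52d^2-\nu q_\omega(5)>0.602 .
$$
So $I>0.45$ and $K>1.03$.
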